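\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,enumitem,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\K}{K}
\newcommand*{\N}{\mathbb N}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Sphere}{\mathbb S}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Cor}{\mathcal Q}
\newcommand*{\Dini}{\mathcal J}
\newcommand*{\Unitary}{\mathcal U}
\newcommand*{\Fred}{\mathcal F}
\newcommand*{\CONT}{\mathcal C}
\newcommand*{\dom}{\mathfrak d}
\newcommand*{\reap}{\mathfrak r}
\newcommand*{\norm}[1]{\lVert#1\rVert}
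\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\Cstar}{\texorpdfstring{$C^*$\nobreakdash-}{C*-}}

\begin{document}

\title{Kuiper's theorem without a countable approximate unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Cuntz and Higson, the unitary group of
  \(\Mult(A\otimes\Comp)\) is norm-contractible if \(A\) is
  \(\sigma\)-unital.  We prove the same conclusion for every commutative
  \Cstar{}algebra, for every locally unital one, and for every
  \Cstar{}algebra with an approximate unit of cardinality less than both
  the dominating and the reaping number.  Under Martin's Axiom, this
  includes all \Cstar{}algebras of density less than the continuum.  The
  case of an arbitrary \Cstar{}algebra remains open.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The unitary group of an infinite-dimensional Hilbert space is contractible
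in the norm topology (\cite{Kuiper}).  James Mingo and Evgenij Troitsky
replaced the Hilbert space by the standard Hilbert module \(\ell^2(A)\)
over a unital \Cstar{}algebra \(A\) (\cite{Mingo,Troitsky}), and Joachim
Cuntz and Nigel Higson allowed \(A\) to be \(\sigma\)-unital
(\cite{Cuntz-Higson}).  The group in question is the unitary group of the
stable multiplier algebra \(\Mult(A\otimes\Comp)\).  Its contractibility
is the reason why Fredholm operators on \(\ell^2(A)\) classify
\(\K\)-theory with coefficients in \(A\).

Is the hypothesis that \(A\) be \(\sigma\)-unital necessary?  The
\(\K\)-theory of \(\Mult(A\otimes\Comp)\) vanishes for every \(A\), so
this is a problem in unstable \(\K\)-theory.  Since
\(\Mult(A\otimes\Comp)\) is properly infinite, the hypothesis would be
superfluous if all properly infinite unital \Cstar{}algebras were
\(\K_1\)-injective.  Whether they are was asked in \cite{BRR}.  Alexander
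Ravnanger, Mikael R\o rdam and Ryo Toyota have now shown that they are not
(\cite{RRT}).  So the problem needs an argument that is specific to
multiplier algebras.  As far as we know, the Cuntz--Higson Theorem is the
most general result on it so far.

We do not solve the problem for all \Cstar{}algebras.  We prove two
sufficient criteria, each of which contains the Cuntz--Higson Theorem and
admits algebras with no countable approximate unit.

The first criterion restricts the size of \(A\), but not its structure.
Let \(\dom\) be the dominating number and \(\reap\) the reaping number.  We
show that
\[
\Unitary\bigl(\Mult(A\otimes\Comp)\bigr)
\text{ is contractible if \(A\) has an approximate unit of cardinality }
<\min\{\dom,\reap\}.
\]
Both cardinals are uncountable, and both equal the continuum under
Martin's Axiom.  Hence it is consistent with ZFC that the continuum is
large and that Kuiper's Theorem holds over all \Cstar{}algebras of smaller
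density.  In particular, ZFC cannot produce a counterexample of density
\(\aleph_1\).  The precise statement, Theorem~\ref{the:small}, allows
certain multipliers in place of the elements of an approximate unit.  In
this form it applies, with no set-theoretic assumption and no bound on the
density, to all locally unital \Cstar{}algebras in the sense of
\cite{Fufaev}.

The second criterion, Theorem~\ref{the:field}, concerns continuous fields
of \Cstar{}algebras with a section that is strictly positive in every
fibre.  The base is an arbitrary locally compact space \(X\).  This covers
\(\CONT_0(X)\otimes B\) for all \(\sigma\)-unital \(B\), and so settles the
problem for commutative \Cstar{}algebras.  Ikhan Choi has recently
introduced a noncommutative form of paracompactness as a substitute for
\(\sigma\)-unitality in Kasparov theory (\cite{Choi}).  We do not need
\(X\) to be paracompact, or even normal.

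The outline of the argument is that of Kuiper and of Cuntz and Higson.
Given a multiplier \(x\), one looks for isometries \(S\) and \(T\) with
\(T^*xS\) small.  Eberhard Kirchberg isolated this as the \emph{squeezing
  property} and observed that it implies \(\K_1\)-injectivity
(\cite{Kirchberg}).  In \cite{Cuntz-Higson}, the isometries are built from
a countable approximate unit, whose pieces are moved far apart one after
another.  For the first criterion, we cut the identity into countably many
\emph{multipliers} instead, which are obtained from \(x\) by repeated
functional calculus.  The difficulty is to make these pieces add up to
\(1\).  The cardinal \(\dom\) enters here as it does in Hurewicz's work on
Menger's covering property (\cite{Hurewicz}), and \(\reap\) enters because
the pieces must be shared between two isometries.  For the second
criterion, the distance by which a piece is moved depends on the point of
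\(X\).

As an application, we extend Mingo's version of the Atiyah--J\"anich
Theorem to all these algebras: for compact \(Y\), the homotopy classes of
maps from \(Y\) to the Fredholm operators on \(\ell^2(A)\) form the group
\(\K_0(\CONT(Y)\otimes A)\).  We also show that their stable corona
algebras are \(\K_1\)-injective.

\section{Basic definitions}
\label{sec:definitions}

All \Cstar{}algebras are complex and non-zero.  No separability is assumed
anywhere.  Locally compact spaces are Hausdorff, and
\(\N=\{1,2,\dotsc\}\).  We write \(\Unitary(M)\) for the unitary group of
a unital \Cstar{}algebra \(M\), always with the norm topology, and
\(\Unitary_0(M)\) for its identity component.

Let \(A\) be a \Cstar{}algebra and let \(\Comp=\Comp(\ell^2\N)\), with
matrix units \(E_{mn}\).  Throughout, we put
\[
D\defeq A\otimes\Comp.
\]
Then \(D\) and \(\Mult(D)\) are the algebras of compact and of adjointable
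operators on \(\ell^2(A)\) (\cite{Kasparov}).  Fix isometries
\((s_j)_{j\in\N}\) on \(\ell^2\N\) with \(\sum s_js_j^*=1\), and view them
as multipliers of \(D\).  For \(I\subseteq\N\) and \(n\in\N\), let
\[
P_I\defeq\sum_{j\in I}s_js_j^*,\qquad Q_n\defeq P_{\{n,n+1,\dotsc\}}.
\]
These sums converge strictly, and \(Q_n\) decreases strictly to \(0\).

Sums of multipliers are understood as strict limits of the net of finite
partial sums.  For positive summands, it suffices to check convergence
along one increasing sequence of partial sums, because
\(\norm{bz}^2\le\norm{b}\norm{z^*bz}\) for \(b\ge0\).

\begin{lemma}
  \label{lem:sum}
  Let \(I\subseteq\N\) and let \(d_j\in\Mult(D)\) for \(j\in I\).  If
  \(\sum d_j^*d_j\) converges strictly, then so does
  \(W\defeq\sum_{j\in I}s_jd_j\), and \(W^*W=\sum d_j^*d_j\).
\end{lemma}

\begin{proof}
  For finite \(J\subseteq I\), let \(W_J\defeq\sum_{j\in J}s_jd_j\).  Then
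  \(W_J^*W_J=\sum_{j\in J}d_j^*d_j\), so the norms \(\norm{W_J}\) are
  bounded by some \(C\).  For \(z\in D\), we have
  \[
  \norm{W_Jz}^2=\Bigl\lVert z^*\sum_{j\in J}d_j^*d_j\,z\Bigr\rVert,
  \qquad
  \norm{W_J^*z}=\norm{W_J^*P_Jz}\le C\norm{P_Jz}.
  \]
  Both are small if \(J\) avoids a large enough finite set.  So \((W_J)\)
  is a bounded strict Cauchy net.  The formula for \(W^*W\) follows because
  multiplication is strictly continuous on bounded sets.
\end{proof}

\begin{definition}
  \label{def:squeezing}
  A unital \Cstar{}algebra \(M\) has the \emph{squeezing property} if, for
  each finite set \(F\subseteq M\) and each \(\varepsilon>0\), there are
  isometries \(S,T\in M\) with \(\norm{T^*xS}\le\varepsilon\) for all
  \(x\in F\).
\end{definition}

This property passes to quotients.  It also passes from \(M\) to
\(\CONT(Y,M)\) for compact \(Y\): the values of finitely many functions
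\(Y\to M\) have a finite \(\varepsilon\)-net, so constant isometries will
do.

\begin{definition}
  \label{def:Dini}
  We call \(y\in\Mult(A)\) a \emph{Dini multiplier} if
  \(\norm{y^*\tau_ny}\to0\) for each decreasing sequence of positive
  multipliers \((\tau_n)\) that converges strictly to \(0\).  Let
  \(\Dini(A)\) be the set of Dini multipliers.  Let \(\nu(A)\) be the least
  cardinality of a subset \(\mathcal E\subseteq\Dini(A)\) such that
  \(\mathcal E\cdot A\) spans a dense subspace of \(A\).
\end{definition}

Every element of \(A\) is a Dini multiplier.  Hence \(\nu(A)\) is at most
the cardinality of any approximate unit of \(A\), and at most the density
of \(A\).  It may be much smaller (see Example~\ref{exa:locally_unital}).

\begin{lemma}
  \label{lem:Dini}
  Let \(y\in\Dini(A)\).
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item If \(r\in\Mult(A)\), then \(ry\in\Dini(A)\).
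  \item If \((\tau_n)\) is as in Definition~\textup{\ref{def:Dini}} and
    \(\psi\) is a continuous function on \([0,\infty)\) with
    \(\psi(0)=0\), then \(\norm{\psi(\tau_n)y}\to0\).
  \item We have \(y\otimes E_{mm}\in\Dini(D)\) for all \(m\).  Therefore,
    \(\nu(D)\le\max\{\nu(A),\aleph_0\}\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), apply the definition to the sequence \((r^*\tau_nr)\).  For
  (2), use \(\norm{\tau_ny}^2\le\norm{\tau_1}\norm{y^*\tau_ny}\) and
  approximate \(\psi\) uniformly on \([0,\norm{\tau_1}]\) by polynomials
  without constant term.  For (3), compress a sequence in \(\Mult(D)\) by
  \(1\otimes E_{mm}\).  This gives a sequence in \(\Mult(A)\), and it
  preserves positivity, order and strict convergence.  The bound on
  \(\nu(D)\) follows from
  \((y\otimes E_{mm})(a\otimes E_{mn})=ya\otimes E_{mn}\).
\end{proof}

\begin{definition}[see \cite{Blass}]
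  \label{def:cardinals}
  The \emph{dominating number} \(\dom\) is the least cardinality of a
  family of functions \(\N\to\N\) such that every function \(\N\to\N\) is
  eventually bounded by a member of the family.

  A set \(Z\subseteq\N\) \emph{splits} \(L\subseteq\N\) if \(L\cap Z\) and
  \(L\setminus Z\) are both infinite.  The \emph{reaping number} \(\reap\)
  is the least cardinality of a family of infinite subsets of \(\N\) such
  that no single set splits all its members.
\end{definition}

Both cardinals lie between \(\aleph_1\) and \(2^{\aleph_0}\).  Both are
equal to \(2^{\aleph_0}\) under Martin's Axiom and in the Cohen model
(\cite{Blass}).

\section{Contractibility via the squeezing property}
\label{sec:squeezing}

This section reduces Kuiper's Theorem to the squeezing property.  The
reduction is essentially known (see \cite{Cuntz-Higson,Kirchberg,BRR}).  We
include a proof to make sure that no countability is involved.

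\begin{theorem}
  \label{the:K1}
  Let \(M\) be a unital \Cstar{}algebra with the squeezing property.  Then
  the canonical map \(\Unitary(M)/\Unitary_0(M)\to\K_1(M)\) is bijective,
  and \(\pi_k\bigl(\Unitary(M)\bigr)\cong\K_{k+1}(M)\) for all \(k\ge0\).
\end{theorem}

\begin{corollary}
  \label{cor:contractible}
  If \(\Mult(D)\) has the squeezing property, then its unitary group and
  its group of invertible elements are contractible.
\end{corollary}

\begin{proof}
  The formula \(\varrho(x)\defeq\sum s_jxs_j^*\) defines an endomorphism of
  \(\Mult(D)\).  With the isometry \(\sigma\defeq\sum s_{j+1}s_j^*\), we
  have \(\varrho(x)=s_1xs_1^*+\sigma\varrho(x)\sigma^*\).  Hence
  \(\varrho_*=\mathrm{id}+\varrho_*\) on \(\K\)-theory.  The same holds for
  the induced endomorphism of \(\CONT(Y,\Mult(D))\), so that
  \begin{equation}
    \label{eq:swindle}
    \K_*\bigl(\CONT(Y,\Mult(D))\bigr)=0
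    \qquad\text{for all compact \(Y\).}
  \end{equation}
  By Theorem~\ref{the:K1}, the unitary group is weakly contractible.  It is
  a deformation retract of the group of invertible elements, which is a
  metrisable Banach manifold.  For such manifolds, weak contractibility
  implies contractibility (\cite{Palais}).
\end{proof}

The proof of Theorem~\ref{the:K1} uses the following way of moving
isometries.

\begin{lemma}
  \label{lem:move}
  Let \(V,W\) be isometries in a unital \Cstar{}algebra \(M\) with
  \(\norm{V^*W}<1\).  Then \(W=zV\) for some \(z\in\Unitary_0(M)\).
\end{lemma}

\begin{proof}
  Let \(b_t\defeq(1-t)V+tW\) for \(t\in[0,1]\).  Then
  \(b_t^*b_t\ge(1-\norm{V^*W})/2\), so
  \(V_t\defeq b_t(b_t^*b_t)^{-1/2}\) is a path of isometries from \(V\) to
  \(W\).  By \cite[Proposition 4.3.3]{Blackadar}, there is a path of
  unitaries \(y_t\) with \(y_0=1\) and \(y_tVV^*y_t^*=V_tV_t^*\).  The
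  elements \(c_t\defeq V^*y_t^*V_t\) are unitary, and \(c_0=1\).  The
  unitaries \(z_t\defeq y_t(Vc_tV^*+1-VV^*)\) satisfy \(z_0=1\) and
  \(z_tV=V_t\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:K1}]
  Choose isometries \(S_0,T_0\) with \(\norm{T_0^*S_0}\le1/2\).  Then
  \((1-S_0S_0^*)T_0\) is left invertible.  The isometry \(T_1\) in its
  polar decomposition satisfies \(S_0^*T_1=0\).  Hence the isometries
  \(v_j\defeq S_0^jT_1\) for \(j\in\N\) have orthogonal ranges.  Let
  \(q\defeq1-v_1v_1^*\).  For each \(m\), the row
  \[
  R\defeq\bigl(q+v_1v_1v_1^*,\ v_1v_2,\ \dotsc,\ v_1v_m\bigr)
  \]
  satisfies \(R^*R=1\) in \(\Mat_m(M)\).  So
  \(\Phi(w)\defeq RwR^*+1-RR^*\) is a continuous homomorphism
  \(\Unitary(\Mat_m(M))\to\Unitary(M)\).  It preserves \(\K_1\)-classes
  because \(R\) is an isometry.  This proves surjectivity.

  Now let \(u\in\Unitary(M)\) have trivial \(\K_1\)-class.  Choose
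  isometries \(S,T\) with \(\norm{T^*v_2^*uv_1S}<1\).
  Lemma~\ref{lem:move} applies to any two consecutive terms of
  \[
  uv_1,\quad uv_2,\quad uv_1S,\quad v_2T,\quad v_1.
  \]
  For the third pair this is the choice of \(S\) and \(T\), and the other
  pairs have orthogonal ranges.  So there is \(z\in\Unitary_0(M)\) such
  that \(u'\defeq zu\) satisfies \(u'v_1=v_1\).  Thus \(u'-1\in qMq\), and
  therefore \(\Phi(u'\oplus1_{m-1})=u'\) for all \(m\).  For large \(m\),
  the unitary \(u'\oplus1_{m-1}\) is homotopic to \(1\).  Hence \(u'\) and
  \(u\) belong to \(\Unitary_0(M)\).  This proves injectivity.

  For \(k\ge1\), apply what we have shown to \(\CONT(\Sphere^k,M)\) and to
  \(M\).  Evaluation at a base point has kernel \(\pi_k(\Unitary(M))\) on
  components of unitary groups, and kernel
  \(\K_1(\CONT_0(\R^k,M))\cong\K_{k+1}(M)\) on \(\K_1\).
\end{proof}

\section{Algebras with small approximate units}
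\label{sec:small}

\begin{theorem}
  \label{the:small}
  Let \(A\) be a \Cstar{}algebra with \(\nu(A)<\min\{\dom,\reap\}\).  Then
  \(\Mult(A\otimes\Comp)\) has the squeezing property, and its unitary
  group is contractible.  This applies whenever \(A\) has an approximate
  unit of cardinality less than \(\min\{\dom,\reap\}\).
\end{theorem}

\begin{corollary}
  \label{cor:MA}
  Assume Martin's Axiom, or just \(\dom=\reap=2^{\aleph_0}\).  Then
  \(\Unitary(\Mult(A\otimes\Comp))\) is contractible for every
  \Cstar{}algebra \(A\) of density less than \(2^{\aleph_0}\).
\end{corollary}

\begin{example}
  \label{exa:locally_unital}
  A \Cstar{}algebra \(A\) is \emph{locally unital} if each \(a\in A\) has a
  local unit, that is, \(ea=a\) for some \(e\in A\) (see \cite{Fufaev}).
  Examples are \(\CONT_0([0,\omega_1))\) and the algebra of operators with
  separable range on any Hilbert space.

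  We claim that \(1\in\Dini(A)\).  Given \((\tau_n)\) as in
  Definition~\ref{def:Dini}, choose contractions \(a_n\in A\) with
  \(\norm{\tau_na_n}\ge\norm{\tau_n}/2\).  Let \(e\) be a local unit for
  \(\sum2^{-n}a_na_n^*\).  Then \(ea_n=a_n\) for all \(n\), so
  \(\norm{\tau_n}\le2\norm{\tau_ne}\to0\).  Thus \(\nu(A)=1\), and
  Theorem~\ref{the:small} applies whatever the density of \(A\) is.
\end{example}

The rest of this section proves Theorem~\ref{the:small}.  By
Corollary~\ref{cor:contractible}, only the squeezing property is at issue.
Fix a finite set \(F\subseteq\Mult(D)\) and \(\varepsilon>0\).  We may
assume \(F=F^*\).

\subsection{Cutting the identity along a schedule}
\label{sec:schedule}

For \(m,n\in\N\), let
\[
\tau(m,n)\defeq\sum_{x\in F}s_m^*x^*Q_nxs_m\in\Mult(D).
\]
For fixed \(m\), these positive multipliers decrease strictly to \(0\) as
\(n\to\infty\).  Let \(\delta_k\defeq2^{-k}\varepsilon\).  Choose
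continuous functions \(\chi_k\colon[0,\infty)\to[0,1]\) with
\(\chi_k(0)=1\) and \(\chi_k(t)=0\) for \(t\ge\delta_k^2\).  Let
\(\psi_k\defeq(1-\chi_k^2)^{1/2}\), so that \(\psi_k(0)=0\).

\begin{definition}
  \label{def:schedule}
  A \emph{schedule} consists of a sequence \(n_1<n_2<\dotsb\) in \(\N\) and
  a function \(\iota\colon\N\to\{0,1\}\).
\end{definition}

Given a schedule, we define contractions \(d_k,r_k^0,r_k^1\in\Mult(D)\) by
recursion.  The element \(d_k\) is the \(k\)th piece of the identity.  It
is assigned to the isometry with number \(\iota(k)\), and \(r^i_k\) records
what the isometry with number \(i\) still lacks after \(k\) steps.  We
start with \(r_0^0=r_0^1=1\).  For \(k\ge1\) and \(i\defeq\iota(k)\), put
\begin{equation}
  \label{eq:recursion}
  d_k\defeq\chi_k\bigl(\tau(n_k,n_{k+1})\bigr)\,r^i_{k-1},\qquad
  r^i_k\defeq\psi_k\bigl(\tau(n_k,n_{k+1})\bigr)\,r^i_{k-1},\qquad
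  r^{1-i}_k\defeq r^{1-i}_{k-1}.
\end{equation}
The factors in these products need not commute.  But
\(\chi_k^2+\psi_k^2=1\) gives
\(d_k^*d_k=(r^i_{k-1})^*r^i_{k-1}-(r^i_k)^*r^i_k\), and so
\begin{equation}
  \label{eq:telescope}
  \sum_{k\le m,\ \iota(k)=i}d_k^*d_k=1-(r^i_m)^*r^i_m
  \qquad\text{for \(i=0,1\) and \(m\in\N\).}
\end{equation}
Let \(w_k\defeq s_{n_k}d_k\).  Since
\(s_m^*x^*Q_nxs_m\le\tau(m,n)\) for \(x\in F\) and
\(t\chi_k(t)^2\le\delta_k^2\) for \(t\ge0\), we get
\begin{equation}
  \label{eq:tail}
  \norm{Q_{n_{k+1}}xw_k}\le\delta_k\qquad\text{for \(x\in F\), \(k\in\N\).}
\end{equation}

So far the schedule was arbitrary.  The hypothesis on \(A\) is needed only
for the next statement.

\begin{lemma}
  \label{lem:exhaust}
  If \(\nu(A)<\min\{\dom,\reap\}\), then there is a schedule such that
  \(\norm{r^i_kz}\to0\) as \(k\to\infty\) for all \(z\in D\) and \(i=0,1\).
\end{lemma}

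We postpone its proof to \S\ref{sec:choose} and first deduce the theorem.

\subsection{Proof of the theorem}
\label{sec:proof_small}

Take a schedule as in Lemma~\ref{lem:exhaust}.  By~\eqref{eq:telescope},
the sums \(\sum_{\iota(k)=i}d_k^*d_k\) converge strictly to \(1\) for
\(i=0,1\).  By Lemma~\ref{lem:sum},
\[
S\defeq\sum_{\iota(k)=0}w_k\qquad\text{and}\qquad
T\defeq\sum_{\iota(k)=1}w_k
\]
are isometries in \(\Mult(D)\).  Let \(S_m\) and \(T_m\) be the partial
sums over \(k\le m\).  They are contractions by~\eqref{eq:telescope}.

Let \(x\in F\).  The product \(T_m^*xS_m\) is the sum of the terms
\(w_l^*xw_k\) with \(k,l\le m\), \(\iota(k)=0\) and \(\iota(l)=1\).  In
particular, \(k\ne l\).  We group these terms by the smaller of the two
indices.  Since \(Q_{n_{k+1}}w_l\) is \(w_l\) for \(l>k\) and \(0\) for
\(l\le k\), this yields
\[
T_m^*xS_m
=\sum_{k\le m,\ \iota(k)=0}T_m^*\bigl(Q_{n_{k+1}}xw_k\bigr)
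+\sum_{l\le m,\ \iota(l)=1}\bigl(Q_{n_{l+1}}x^*w_l\bigr)^*S_m.
\]
Now~\eqref{eq:tail} for \(x\) and \(x^*\) gives
\(\norm{T_m^*xS_m}\le\sum\delta_k=\varepsilon\).  As \(T_m^*xS_m\)
converges strictly to \(T^*xS\), we obtain
\(\norm{T^*xS}\le\varepsilon\).  This proves Theorem~\ref{the:small},
assuming Lemma~\ref{lem:exhaust}.

\subsection{Choosing the schedule}
\label{sec:choose}

The following combinatorial fact is a version of a familiar statement about
splitting interval partitions (compare \cite{Kamburelis-Weglorz}).

\begin{lemma}
  \label{lem:combinatorial}
  Let \(\mathcal G\) be a family of fewer than \(\min\{\dom,\reap\}\)
  functions \(\N\to\N\).  There is a schedule such that, for each
  \(f\in\mathcal G\) and each \(i\in\{0,1\}\), infinitely many \(k\)
  satisfy \(\iota(k)=i\) and \(n_{k+1}\ge f(n_k)\).
\end{lemma}

\begin{proof}
  After enlarging the functions, we may assume that each
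  \(f\in\mathcal G\) is non-decreasing and satisfies \(f(m)\ge m\).  Let
  \(f^j\) denote the \(j\)th iterate of \(f\), and put
  \(f^\sharp(k)\defeq f^k(k)\).  There are fewer than \(\dom\) functions
  \(f^\sharp\).  Hence there is a sequence \((n_k)\) such that, for each
  \(f\in\mathcal G\), we have \(n_k>f^\sharp(k)\) for infinitely many
  \(k\).  We may enlarge it to be strictly increasing.

  The set \(L_f\defeq\{k\mid n_{k+1}\ge f(n_k)\}\) is infinite for each
  \(f\in\mathcal G\).  Otherwise, there is \(k_0\) with
  \(n_{k+1}\le f(n_k)\) for all \(k\ge k_0\), and then
  \[
  n_k\le f^{k-k_0}(n_{k_0})\le f^k(k)=f^\sharp(k)
  \qquad\text{for all \(k\ge n_{k_0}\),}
  \]
  contrary to the choice of \((n_k)\).  Since there are fewer than
  \(\reap\) sets \(L_f\), some \(Z\subseteq\N\) splits all of them.  Let
  \(\iota\) be the characteristic function of \(Z\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exhaust}]
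  Both \(\dom\) and \(\reap\) are uncountable.  So
  Lemma~\ref{lem:Dini}(3) provides a set
  \(\mathcal E\subseteq\Dini(D)\) of cardinality less than
  \(\min\{\dom,\reap\}\) such that \(\mathcal E\cdot D\) spans a dense
  subspace of \(D\).

  The multiplier \(r^{\iota(k)}_{k-1}\) depends only on the initial data
  \[
  k,\qquad n_1<\dotsb<n_k,\qquad \iota(1),\dotsc,\iota(k).
  \]
  In particular, it does not depend on \(n_{k+1}\).  For fixed \(m\), there
  are only finitely many such initial data with \(n_k=m\).  Let
  \(y\in\mathcal E\).  For each of these initial data,
  Lemma~\ref{lem:Dini}(1) and~(2) show that
  \[
  \lim_{n\to\infty}
  \bigl\lVert\psi_k\bigl(\tau(m,n)\bigr)\,r^{\iota(k)}_{k-1}\,y\bigr\rVert=0.
  \]
  Hence we can choose \(f_y(m)\in\N\) such that this norm is at most
  \(1/k\) for all \(n\ge f_y(m)\) and all initial data with \(n_k=m\).  The
  function \(f_y\) is defined without reference to a particular schedule.
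  By~\eqref{eq:recursion}, every schedule satisfies
  \begin{equation}
    \label{eq:jump}
    n_{k+1}\ge f_y(n_k)\quad\Longrightarrow\quad
    \bigl\lVert r^{\iota(k)}_ky\bigr\rVert\le1/k.
  \end{equation}

  Apply Lemma~\ref{lem:combinatorial} to the family
  \((f_y)_{y\in\mathcal E}\).  For the resulting schedule,
  \eqref{eq:jump} gives \(\liminf_k\norm{r^i_ky}=0\) for all
  \(y\in\mathcal E\) and \(i=0,1\).  Each \(r^i_k\) arises from
  \(r^i_{k-1}\) by left multiplication with a contraction.  So
  \(\norm{r^i_ky}\) is non-increasing in \(k\), and hence tends to \(0\).
  Therefore, \(\norm{r^i_kz}\to0\) for all \(z\) in the span of
  \(\mathcal E\cdot D\).  This extends to all \(z\in D\) because the
  \(r^i_k\) are contractions.
\end{proof}

\section{Continuous fields over arbitrary spaces}
\label{sec:fields}

Theorem~\ref{the:small} does not cover large commutative algebras such as
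the \(c_0\)-sum of \(2^{\aleph_0}\) copies of the scalars.  We treat these
by a different construction.

Let \(X\) be a locally compact space.  A \emph{continuous
  \(\CONT_0(X)\)-algebra} is a \Cstar{}algebra \(A\) with a non-degenerate
homomorphism from \(\CONT_0(X)\) to the centre of \(\Mult(A)\), such that
\(p\mapsto\norm{a(p)}\) is continuous for each \(a\in A\).  Here \(a(p)\)
is the image of \(a\) in the fibre \(A_p\) at \(p\in X\).  Let
\[
A_{\mathrm b}\defeq\{b\in\Mult(A)\mid\CONT_0(X)\cdot b\subseteq A\}.
\]
This is a closed two-sided ideal in \(\Mult(A)\).  For
\(b\in A_{\mathrm b}\), let \(b(p)\defeq(fb)(p)\) for any
\(f\in\CONT_0(X)\) with \(f(p)=1\).  Evaluation at \(p\) is a
\(^*\)-homomorphism \(A_{\mathrm b}\to A_p\), the function
\(p\mapsto\norm{b(p)}\) is continuous, and its supremum is \(\norm{b}\).
Bounded continuous functions on \(X\) act as central multipliers of \(A\).

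\begin{theorem}
  \label{the:field}
  Let \(X\) be any locally compact space and let \(A\) be a continuous
  \(\CONT_0(X)\)-algebra.  Suppose that there is a positive
  \(h\in A_{\mathrm b}\) such that \(hA\) is dense in \(A\).  Then
  \(\Mult(A\otimes\Comp)\) has the squeezing property, and its unitary
  group is contractible.
\end{theorem}

\begin{corollary}
  \label{cor:commutative}
  The unitary group of \(\Mult(\CONT_0(X)\otimes B\otimes\Comp)\) is
  contractible for every locally compact space \(X\) and every
  \(\sigma\)-unital \Cstar{}algebra \(B\).  In particular, Kuiper's Theorem
  holds over every commutative \Cstar{}algebra.
\end{corollary}

\begin{proof}
  Take \(h=1\otimes b\) for a strictly positive \(b\in B\).
\end{proof}

The next lemma replaces the step ``choose \(j\) large'' of the classical
proof.  It needs no paracompactness because the partition of unity in it
is given by a formula.  Note that \(D=A\otimes\Comp\) is again a continuous
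\(\CONT_0(X)\)-algebra.

\begin{lemma}
  \label{lem:field}
  Let \(I\subseteq\N\) be infinite, let \(G\subseteq D_{\mathrm b}\) be
  finite, let \(e\in D_{\mathrm b}\) be a positive contraction, and let
  \(\delta>0\).  There are continuous functions
  \(\varphi_j\colon X\to[0,1]\) for \(j\in I\) with the following
  properties:
  \begin{itemize}
  \item the sum \(\sum_{j\in I}\varphi_j^2\) is locally finite and equal
    to \(1\);
  \item the multiplier \(w\defeq\sum_{j\in I}s_j\varphi_je\) belongs to
    \(D_{\mathrm b}\) and satisfies \(w^*w=e^2\);
  \item \(\norm{w^*b}\le\delta\) for all \(b\in G\).
  \end{itemize}
\end{lemma}

\begin{proof}
  We may assume \(0\in G\).  Let
  \(t_n(p)\defeq\max_{b\in G}\norm{(Q_nb)(p)}\).  These functions are
  continuous and decrease with \(n\).  They tend to \(0\) pointwise,
  because \(fb\in D\) for \(f\in\CONT_0(X)\) and \(Q_n\to0\) strictly.
  Enumerate \(I\) as \(j_1<j_2<\dotsb\), and put \(\gamma_0\defeq0\) and
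  \[
  \gamma_i\defeq\min\bigl\{1,\max\{0,\,2-2t_{j_i}/\delta\}\bigr\},
  \qquad
  \varphi_{j_i}\defeq(\gamma_i-\gamma_{i-1})^{1/2}.
  \]
  The continuous functions \(\gamma_i\) increase with \(i\).  Each point
  has a neighbourhood on which some \(t_{j_i}\) is less than \(\delta/2\).
  On this neighbourhood, \(\gamma_l=1\) for all \(l\ge i\).  This gives the
  first property.

  It follows that \(\sum\varphi_j^2\) converges strictly to \(1\).  So
  \(w\) exists and \(w^*w=e^2\) by Lemma~\ref{lem:sum}.  If \(f\) has
  compact support, then \(fw\) is a finite sum of elements of \(D\).  Hence
  \(w\in D_{\mathrm b}\).

  Finally, let \(p\in X\) and let \(i\) be minimal with \(\gamma_i(p)>0\).
  Put \(n\defeq j_i\).  Then \(t_n(p)<\delta\), and \(\varphi_j(p)=0\) for
  \(j\in I\) with \(j<n\).  Thus \(w(p)=(Q_nw)(p)\), and
  \[
  \norm{(w^*b)(p)}=\norm{w(p)^*\,(Q_nb)(p)}\le t_n(p)<\delta
  \]
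  for \(b\in G\).  Take the supremum over \(p\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:field}]
  We may assume \(\norm h\le1\).  Let
  \(\bar h\defeq h\otimes\sum2^{-m}E_{mm}\).  Then
  \(\bar h\in D_{\mathrm b}\), and \(\bar hD\) is dense in \(D\).  So the
  elements \(u_m\defeq\bar h^{1/m}\) of \(D_{\mathrm b}\) increase strictly
  to \(1\).  With \(u_0\defeq0\) and \(e_m\defeq(u_m-u_{m-1})^{1/2}\), we
  get positive contractions in \(D_{\mathrm b}\) with \(\sum e_m^2=1\).

  Fix a finite set \(F=F^*\subseteq\Mult(D)\) and \(\varepsilon>0\).  Split
  \(\N\) into disjoint infinite sets \(I_1,I_2,\dotsc\).  We construct
  \(w_1,w_2,\dotsc\in D_{\mathrm b}\) recursively.  Let \(w_k\) be the
  multiplier that Lemma~\ref{lem:field} provides for
  \[
  I=I_k,\qquad e=e_{\lceil k/2\rceil},\qquad
  G=\{xw_l\mid x\in F,\ l<k\},\qquad \delta=2^{-k}\varepsilon/k.
  \]
  Here \(G\subseteq D_{\mathrm b}\) because \(D_{\mathrm b}\) is an ideal.
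  Thus \(w_k=\sum_{j\in I_k}s_jd_j\) with
  \(\sum_{j\in I_k}d_j^*d_j=e_{\lceil k/2\rceil}^2\).  The sum of
  \(d_j^*d_j\) over all \(j\) in the sets \(I_k\) with odd \(k\) is
  \(\sum e_m^2=1\), and likewise for even \(k\).  By Lemma~\ref{lem:sum},
  \[
  S\defeq\sum_{k\text{ odd}}w_k\qquad\text{and}\qquad
  T\defeq\sum_{k\text{ even}}w_k
  \]
  are isometries, and their partial sums are contractions.

  Let \(x\in F\) and \(l<k\).  Then both \(w_k^*xw_l\) and
  \(w_l^*xw_k=(w_k^*x^*w_l)^*\) have norm at most \(2^{-k}\varepsilon/k\).
  Each unordered pair \(\{k,l\}\) contributes at most one term to
  \(T^*xS\), and fewer than \(k\) pairs have maximum \(k\).  Estimating
  partial sums and passing to the strict limit, we get
  \(\norm{T^*xS}\le\sum_k2^{-k}\varepsilon=\varepsilon\).  So \(\Mult(D)\)
  has the squeezing property, and Corollary~\ref{cor:contractible} applies.
\end{proof}

\section{Application to Fredholm operators}
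\label{sec:Fredholm}

Let \(\Cor(D)\defeq\Mult(D)/D\) be the stable corona algebra of \(A\).  Let
\(\Fred_A\) be the space of adjointable operators on \(\ell^2(A)\) that are
invertible modulo compact operators, with the norm topology.  For unital
\(A\), the last part of the next theorem is due to Mingo (\cite{Mingo}).

\begin{theorem}
  \label{the:Fredholm}
  Let \(A\) satisfy the hypothesis of Theorem~\textup{\ref{the:small}} or
  of Theorem~\textup{\ref{the:field}}.  Then \(\Cor(D)\) is
  \(\K_1\)-injective, and
  \(\pi_k\bigl(\Unitary(\Cor(D))\bigr)\cong\K_k(A)\) for all \(k\ge0\).
  For each compact space \(Y\), the index gives a bijection
  \[
  [Y,\Fred_A]\cong\K_0\bigl(\CONT(Y)\otimes A\bigr).
  \]
\end{theorem}

\begin{proof}
  The squeezing property passes from \(\Mult(D)\) to \(\Cor(D)\) and then
  to \(\CONT(Y,\Cor(D))\).  So Theorem~\ref{the:K1} applies to these
  algebras.  By~\eqref{eq:swindle}, the boundary map of the extension
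  \[
  \CONT(Y,D)\rightarrowtail\CONT(Y,\Mult(D))\twoheadrightarrow
  \CONT(Y,\Cor(D))
  \]
  is an isomorphism
  \(\K_{*+1}(\CONT(Y,\Cor(D)))\cong\K_*(\CONT(Y)\otimes A)\).  This proves
  the assertions about \(\Cor(D)\), and it identifies
  \([Y,\Unitary(\Cor(D))]\) with \(\K_0(\CONT(Y)\otimes A)\).

  The quotient map \(\Mult(D)\to\Cor(D)\) has convex fibres, and it has a
  continuous section by \cite{Bartle-Graves}.  So it restricts to a
  homotopy equivalence from \(\Fred_A\) to the group of invertible elements
  of \(\Cor(D)\).  That group deformation retracts onto
  \(\Unitary(\Cor(D))\).
\end{proof}

\begin{corollary}
  \label{cor:bundles}
  Let \(A\) be as in Theorem~\textup{\ref{the:Fredholm}}.  Over a
  paracompact space, every locally trivial bundle of Hilbert \(A\)-modules
  with fibre \(\ell^2(A)\) and norm-continuous unitary transition functions
  is trivial.
\end{corollary}

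\begin{proof}
  The associated principal bundle has contractible fibres, so it has a
  section by \cite{Dold}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Kuiper's Theorem over \(A\) does not require a countable approximate unit.
It is enough to cut the identity into countably many multipliers that are
adapted to the finitely many operators at hand.  We have found such
multipliers when \(A\) is generated by fewer than \(\min\{\dom,\reap\}\)
Dini multipliers, and when \(A\) is a continuous field with a strictly
positive section.  Together, these cases include all commutative and all
locally unital \Cstar{}algebras and, consistently, all \Cstar{}algebras of
density less than the continuum.

We do not know whether \(\Unitary(\Mult(A\otimes\Comp))\) is contractible,
or even connected, for every \Cstar{}algebra \(A\).  A counterexample must
have \(\nu(A)\ge\min\{\dom,\reap\}\).  If this cardinal is \(\aleph_1\), as
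it is under the Continuum Hypothesis, then our results leave the problem
open already for general algebras of density \(\aleph_1\).

\begin{thebibliography}{99}

\bibitem{Bartle-Graves}
R.~G. Bartle and L.~M. Graves, \emph{Mappings between function spaces},
Trans. Amer. Math. Soc. \textbf{72} (1952), 400--413.

\bibitem{Blackadar}
B.~Blackadar, \emph{\(K\)-theory for operator algebras}, 2nd ed., Cambridge
University Press, 1998.

\bibitem{BRR}
E.~Blanchard, R.~Rohde and M.~R\o rdam, \emph{Properly infinite
  \(C(X)\)-algebras and \(K_1\)-injectivity}, J. Noncommut. Geom.
\textbf{2} (2008), 263--282.

\bibitem{Blass}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum},
Handbook of set theory, Springer, 2010, pp.~395--489.

\bibitem{Choi}
I.~Choi, \emph{Analytic Kasparov product for non-separable
  \(C^*\)-algebras} (2026), arXiv:2610.40351.

\bibitem{Cuntz-Higson}
J.~Cuntz and N.~Higson, \emph{Kuiper's theorem for Hilbert modules},
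Contemp. Math., vol.~62, Amer. Math. Soc., 1987, pp.~429--435.

\bibitem{Dold}
A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of
Math. (2) \textbf{78} (1963), 223--255.

\bibitem{Fufaev}
D.~Fufaev, \emph{Locally unital \(C^*\)-algebras and limitations of
  seminorm criteria for compact operators} (2026), arXiv:2610.39164.

\bibitem{Hurewicz}
W.~Hurewicz, \emph{\"Uber Folgen stetiger Funktionen}, Fund. Math.
\textbf{9} (1927), 193--204.

\bibitem{Kamburelis-Weglorz}
A.~Kamburelis and B.~W\k{e}glorz, \emph{Splittings}, Arch. Math. Logic
\textbf{35} (1996), 263--277.

\bibitem{Kasparov}
G.~G. Kasparov, \emph{Hilbert \(C^*\)-modules: theorems of Stinespring and
  Voiculescu}, J. Operator Theory \textbf{4} (1980), 133--150.

\bibitem{Kirchberg}
E.~Kirchberg, \emph{The classification of purely infinite \(C^*\)-algebras
  using Kasparov's theory}, unpublished book manuscript.

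\bibitem{Kuiper}
N.~H. Kuiper, \emph{The homotopy type of the unitary group of Hilbert
  space}, Topology \textbf{3} (1965), 19--30.

\bibitem{Mingo}
J.~A. Mingo, \emph{\(K\)-theory and multipliers of stable
  \(C^*\)-algebras}, Trans. Amer. Math. Soc. \textbf{299} (1987), 397--411.

\bibitem{Palais}
R.~S. Palais, \emph{Homotopy theory of infinite dimensional manifolds},
Topology \textbf{5} (1966), 1--16.

\bibitem{RRT}
A.~G. Ravnanger, M.~R\o rdam and R.~Toyota, \emph{Proper infiniteness does
  not imply \(K_1\)-injectivity} (2026), arXiv:2612.11305.

\bibitem{Troitsky}
E.~V. Troitsky, \emph{Contractibility of the full general linear group of
  the \(C^*\)-Hilbert module \(l_2(A)\)}, Funct. Anal. Appl. \textbf{20}
(1986), 301--307.

\end{thebibliography}

\end{document}
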